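\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\syz}{syz}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\soc}{soc}
\def\fm{\mathfrak m}
\def\fn{\mathfrak n}
\def\ff{\mathfrak f}
\def\cC{\mathcal C}
\def\cO{\mathcal O}
\def\eps{\varepsilon}

\begin{document}

\title[Block decompositions in resolutions]{Asymptotic center and block decompositions in infinite free resolutions}
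\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a local ring that is not a complete intersection we attach a graded vector space, its asymptotic center. When it vanishes, the matrices in the minimal free resolution of any module of maximal growth are block diagonal, apart from an arbitrarily small fraction of their rows and columns. The blocks come from the resolution of the residue field, in proportions that do not depend on the module. This holds in almost all degrees, and in all large degrees if the ring has a rational Poincar\'e series. For the corresponding statement about complexes, the vanishing is also necessary. We determine the asymptotic center for several classes of rings.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(R,\fm,k)$ be a commutative Noetherian local ring and $M$ a finitely generated $R$-module. Write $\beta_n(M)$ for the Betti numbers of $M$ and $\partial_n^M$ for the $n$-th matrix in its minimal free resolution. Over a hypersurface these matrices are eventually periodic \cite{E}. When $R$ is not a complete intersection they can grow exponentially, and the general results concern their sizes; see \cite{A} and the recent papers \cite{K,L}. Our aim is to describe the matrices themselves.

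Dao and Eisenbud \cite{DE} discovered that over a ring of depth $0$ and Burch index at least $2$, all infinite resolutions resemble that of $k$ in two respects: eventually the entries of each matrix generate $\fm$, and each syzygy has $k$ as a summand. Summands and ideals of minors were studied further in \cite{BDS,CDD,CDE,DM}, over Burch rings, Golod rings and other special classes. We show that the resemblance extends to almost the whole matrix, and that it is governed by an invariant of the homotopy Lie algebra. It occurs even over Gorenstein rings whose syzygies never split off $k$.

\emph{Throughout the paper $R$ is not a complete intersection.} Set $\beta_n=\beta_n(k)$, and let $\rho$ be the radius of convergence of $P(t)=\sum\beta_nt^n$, so that $0<\rho<1$. The Hopf algebra $U=\Ext_R(k,k)$ is the enveloping algebra of the homotopy Lie algebra $\pi=\bigoplus_{n\ge1}\pi^n$. We define the \emph{asymptotic center} $Z(R)$ to be the span of the homogeneous primitive elements $x\in U$ for which
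$$
\sum_n \dim_k[x,\pi^n]\,\rho^n<\infty .
$$
In residue characteristic $0$ the primitive elements are just the elements of $\pi$. The series $\sum\dim_k\pi^n\,\rho^n$ diverges, so the condition says that $x$ commutes with nearly all of $\pi$.

We say that $M$ has \emph{maximal growth} if $\liminf\beta_n(M)/\beta_n>0$. A statement holds for \emph{almost all} $n$ if the sum of $\beta_nt^n$ over the exceptional $n$ is $o(P(t))$ as $t\uparrow\rho$.

\begin{thm}\label{intro-main}
Suppose that $Z(R)=0$. For every $\eps>0$ there are positive numbers $c_1,\dots,c_N$ with the following property. Let $M$ be any module of maximal growth. For almost all $n$ one can choose bases, and delete at most $\eps\beta_n(M)$ rows and at most $\eps\beta_n(M)$ columns of $\partial^M_n$, so that what remains is the block diagonal matrix
$$
\bigoplus_{j=1}^N\bigl(\partial_j^k\bigr)^{\oplus\lfloor c_j\beta_n(M)\rfloor}.
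$$
If $\beta_{n+1}/\beta_n$ converges, which is the case when $P$ is rational, then this holds for all $n\gg0$.
\end{thm}

Theorem~\ref{main} is a more precise version, for maps of complexes, and its conclusion is \emph{equivalent} to $Z(R)=0$. There is no restriction on the characteristic or the depth of $R$. We do not address whether $\beta_{n+1}/\beta_n$ always converges.

Thus finitely many matrices account for nearly all of every resolution of maximal growth. Here are three consequences; $\ell$ denotes length.

\begin{cor}\label{intro-cor}
Suppose that $Z(R)=0$ and that $M$ has maximal growth. Each of the following holds for almost all $n$, and for all $n\gg0$ if $\beta_{n+1}/\beta_n$ converges.
\begin{enumerate}
\item Given $r\ge1$, the $r\times r$ minors of $\partial_n^M$ generate $\fm^r$.
\item If $k$ is a summand of $\syz_j(k)$ for some $j\ge1$, then $\syz_n(M)$ has at least $c\beta_n(M)$ summands $k$, where $c>0$ depends only on $R$.
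\item Given $\eps>0$ and a module $X$ of finite length,
$$
\Bigl|\,\ell\bigl(\Tor_n^R(M,X)\bigr)-\frac{\beta_n(M)\beta_n(X)}{\beta_n(k)}\Bigr|\le\eps\beta_n(k).
$$
\end{enumerate}
\end{cor}

When $Z(R)\neq0$ it still controls linearity. Theorem~\ref{linear} says that, for $M$ of maximal growth and almost all $n$, the entries of $\partial_n^M$ span a subspace of $\fm/\fm^2$ of codimension at most $\dim_kZ(R)^1$.

In the last section we show that $Z(R)=0$ for Artinian rings of Burch index at least $2$, where Theorem~\ref{intro-main} applies to every non-free module in all large degrees. It also vanishes for the Artinian quadratic monomial rings given by connected graphs, and for generalized Golod rings whose Ext algebra has no central primitive elements.

The proof degenerates $\Ext_R(M,k)$ to a module having a symmetric algebra on pieces of $\pi$ as a tensor factor. A random monomial involves many such pieces, and their tensor product is almost free over $U$. Three classical ideas are adapted along the way: the Davenport--Erd\H os theorem on sets of multiples \cite{DaE}, Mineka's coupling \cite{M}, and Burnside's theorem on tensor powers of a faithful representation, as extended to Hopf algebras in \cite{R}. Modules that are nearly direct sums of small modules were studied by Elek \cite{El}, who calls such families hyperfinite.

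\section{Definitions and preliminary results}

All $R$-modules are finitely generated. Objects of the derived category have finitely generated total homology, lying in non-negative degrees. Modules over $U$ and their submodules are graded, and $U$ acts on tensor products through its comultiplication. For a graded vector space $Y$ we write $h_Y(t)$ for its Hilbert series and call $w(Y)=h_Y(\rho)$ its \emph{weight}. We abbreviate $Z=Z(R)$.

We refer to \cite[\S\S 8.2, 10.1, 10.2]{A} for the basic facts about $P$ and $\pi$. One has $P(\rho)=\infty$; see \cite[Theorem B]{L}. By the Poincar\'e--Birkhoff--Witt (PBW) theorem, $U$ has a basis of ordered monomials in a homogeneous basis of $\pi$, with odd elements occurring at most once. The graded algebra of the PBW filtration is $\Sym(\pi)$, where $\Sym$ means symmetric on even elements and exterior on odd ones.

The PBW basis shows that the primitive elements of $U$ are spanned by $\pi$ and, in residue characteristic $p$, the $p^i$-th powers of the even basis elements. The algebra $U$ acts on $\pi$ by the adjoint action, and primitive elements act by commutators. The Jacobi identity gives
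\begin{equation}\label{ideal}
[\pi,Z]\subseteq Z\cap\pi,\qquad x^2\in Z\ \text{ for odd }x\in Z.
\end{equation}

For a complex $M$ set $E(M)=\Ext_R(M,k)$, a left $U$-module with Hilbert series $P_M(t)=\sum\beta_n(M)t^n$.

\begin{definition}
For a real sequence $(a_n)$, identified with $a=\sum a_nt^n$, set
$$
\|a\|=\limsup_{t\uparrow\rho}\frac{\sum|a_n|t^n}{P(t)},\qquad
\|a\|_\infty=\limsup_{n\to\infty}\frac{|a_n|}{\beta_n}.
$$
Thus $\|a\|\le\|a\|_\infty$. We write $a\approx b$ if $\|a-b\|=0$. In that case, for each $\eps>0$, we have $|a_n-b_n|\le\eps\beta_n$ for almost all $n$.

We say that $R$ has \emph{regular growth} if $\beta_{n+1}/\beta_n$ converges; the limit is then $1/\rho$. The \emph{uniform version} of a statement assumes regular growth and uses $\|\cdot\|_\infty$ in place of $\|\cdot\|$, also in the definition of $\approx$.
\end{definition}

Call a series $g=\sum g_jt^j$ \emph{tame} if its radius of convergence exceeds $\rho$. Then
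\begin{equation}\label{mult}
\|ga\|\le\Bigl(\sum|g_j|\rho^j\Bigr)\|a\|.
\end{equation}
The uniform version follows by dominated convergence, since regular growth gives $\beta_{n-j}/\beta_n\le C_rr^j$ for every $r>\rho$.

\begin{prop}\label{smooth}
Suppose that $Z^1\ne\pi^1$. Then $gP\approx g(\rho)P$ for every tame $g$, and the uniform version also holds. If $P$ is meromorphic on a disc of radius greater than $\rho$, then $R$ has regular growth.
\end{prop}

\begin{proof}
Since $g-g(\rho)$ is a tame multiple of $1-t/\rho$, it suffices to show that $(1-t/\rho)P\approx0$. The uniform version is immediate.

Set $m_n=\min(\dim\pi^n,\dim\pi^{n+1})$. For $x\in\pi^1\setminus Z$ we have $\dim[x,\pi^n]\le m_n$, so $\sum m_n\rho^n$ diverges when $n$ runs over one of the two parities. Let $q$ be a finite product of polynomials $(1+t^n)(1+t^{n+1})$, with $n$ of that parity and at most $m_n$ factors for each $n$. By PBW the series $P/q$ has non-negative coefficients, so \eqref{mult} gives
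$$
\|(1-t/\rho)P\|\le\sum_j|p_j-p_{j-1}|,\qquad\text{where } p_j=q_j\rho^j/q(\rho).
$$
Now $(p_j)$ is the distribution of a sum of independent random variables, one for each factor of $q$. The variable for a factor of index $n$ takes each of the values $n$ and $n+1$ with probability at least $\rho^{n+1}/4$. We may therefore regard it as being, with probability $\rho^{n+1}/2$, a fair coin toss between these two values. As $q$ grows, the number of tosses tends to infinity in probability. The distribution of a sum of $m$ tosses has $\ell^1$-distance $O(m^{-1/2})$ from its translate by $1$. Hence the displayed bound tends to $0$.

If $P$ is meromorphic on a larger disc and $d$ is the largest order of a pole on $|t|=\rho$, then $\beta_n\rho^n=n^{d-1}(\tau(n)+o(1))$, where $\tau(n)=\sum c_\zeta\zeta^n$ is a nonzero finite sum with $|\zeta|=1$. By the first assertion $|\tau(n)-\tau(n-1)|$ has mean zero, and hence so does its square. Thus $\tau$ is constant.
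\end{proof}

We next describe the degeneration on which everything rests.

\begin{definition}
Let $m\ge2$. An \emph{$m$-layering} is a chain of $U$-submodules $\pi^{\ge m}=I_1\supseteq I_2\supseteq\cdots$ with zero intersection, such that for every $j$ there is an $a$ with
$$
\pi^{\ge a}\supseteq I_j\supseteq I_{j+1}\supseteq\pi^{\ge a+m}.
$$
The modules $C_j=I_j/I_{j+1}$ are its \emph{layers}. The filtration by degree is an example.
\end{definition}

Given an $m$-layering, set $S=\bigotimes_j\Sym(C_j)$. It is the direct sum of the finite-dimensional $U$-modules $S_\alpha=\bigotimes_j\Sym^{\alpha_j}(C_j)$. Let $\overline U=U(\pi/\pi^{\ge m})$, and write $\overline W$ for the image in $\overline U$ of a left ideal $W\subseteq U$. We have $h_S=P/h_{\overline U}$, and the series $h_{\overline W}$ and $1/h_{\overline U}$ are tame.

\begin{prop}\label{degenerate}
Let $W'\subseteq W$ be left ideals of $U$, and fix an $m$-layering. The series $h_W-h_Sh_{\overline W}$ has non-negative coefficients. The module $V=W/W'$ has a filtration by submodules, finite in each degree, and there is a $U$-linear map
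$$
\psi:S\otimes(\overline W/\overline{W'})\longrightarrow\gr V
$$
that sends each $S_\alpha\otimes(\overline W/\overline{W'})$ into a single factor of the filtration. Coefficientwise, $h_{\ker\psi}\le h_{W'}-h_Sh_{\overline{W'}}$.
\end{prop}

\begin{proof}
Give a homogeneous element of $I_j\setminus I_{j+1}$ order $3^j$, and elements of degree less than $m$ order $0$. Filter $U$ by the ideals spanned by products of total order at least $s$, for $s\ge0$. We have $[\pi,I_j]\subseteq I_j$ and $[I_1,I_j]\subseteq I_{j+1}$, and squares of odd elements of $I_j$ lie in $I_{j+1}$. So rewriting a product in a PBW basis adapted to the chain never lowers the order. Moreover, elements of positive order commute in $\gr U$, in the graded sense, and the odd ones have square zero. It follows that $\gr U=S\otimes\overline U$, with $U$ acting diagonally.

For the induced filtration, $\gr W$ is a left ideal of $\gr U$ whose part of order $0$ is $\overline W$. Hence $\gr W\supseteq S\otimes\overline W$, and likewise for $W'$. These inclusions induce the map $\psi$ to $\gr W/\gr W'=\gr V$. Its kernel embeds in $\gr W'/(S\otimes\overline{W'})$.
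\end{proof}

The following analogue of the Davenport--Erd\H os theorem shows that little is lost when $m$ is large.

\begin{prop}\label{density}
For a left ideal $W$ set $\delta_m(W)=w(\overline W)/w(\overline U)$. The limits
$$
\delta(W)=\lim_{m\to\infty}\delta_m(W)=\lim_{t\uparrow\rho}h_W(t)/P(t)
$$
exist and agree, and $\|h_W-h_Sh_{\overline W}\|=\delta(W)-\delta_m(W)$. If $Z^1\neq\pi^1$, then $h_W\approx\delta(W)P$.
\end{prop}

\begin{proof}
We claim that $h_{\overline W}(t)/h_{\overline U}(t)$ is non-decreasing on $(0,1)$. Passing to the PBW graded ideal and then to an initial ideal, we may replace $\overline W$ by a monomial ideal of $\Sym(\pi/\pi^{\ge m})$. The ratio is then the probability of lying in that ideal, when a monomial of degree $n$ is chosen with probability proportional to $t^n$. The exponents of the variables are independent and increase stochastically with $t$, which proves the claim.

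The surjections $U\to\overline U$ and $W\to\overline W$ are bijective in degrees less than $m$. So for $t<\rho$,
$$
h_W(t)/P(t)=\lim_m h_{\overline W}(t)/h_{\overline U}(t)\le\liminf_m\delta_m(W).
$$
On the other hand, $\liminf_{t\uparrow\rho}h_W/P\ge\delta_m(W)$ for every $m$, by Proposition~\ref{degenerate}. This gives the limits. The formula for the norm follows because the series has non-negative coefficients. Finally, $h_Sh_{\overline W}\approx\delta_m(W)P$ by Proposition~\ref{smooth}.
\end{proof}

\begin{prop}\label{filter}
For every complex $M$, the module $E(M)$ has a finite filtration with factors $(W/W')(-d)$, where $d\ge0$ and $W'\subseteq W$ are left ideals. Each of $W(-d)$ and $W'(-d)$ is the image of a map $E(f)$, for a morphism $f$ of the derived category.
\end{prop}

\begin{proof}
Let $K$ be the Koszul complex on minimal generators of $\fm$. The complex $X_0=K\otimes M$ has homology of finite length, and the inclusion $M\to X_0$ induces a surjection $E(X_0)\to E(M)$.

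If $X_i\ne0$ has top homology in degree $d$, choose a morphism $k[d]\to X_i$ that is injective on $H_d$, and let $X_{i+1}$ be its cone. The total length of the homology drops, so the process ends with $0$. Let $Y_i$ be the cone of $M\to X_i$, and let $V^i$ be the image of $E(X_i)$ in $E(M)$. The exact sequences
$$
E(Y_i)\to E(X_i)\to E(M),\qquad E(X_{i+1})\to E(X_i)\to U(-d)
$$
identify $V^i/V^{i+1}$ with the image of $E(X_i)$ in $U(-d)$ modulo the image of $E(Y_i)$.
\end{proof}

In particular $\kappa(M)=\lim_{t\uparrow\rho}P_M/P$ exists, and $P_M\approx\kappa(M)P$ if $Z^1\ne\pi^1$.

\section{Asymptotic center and linearity}

Elements outside $Z$ act nontrivially on many small layers. To make this precise, fix $N\ge1$ and $m>N$, and set $D=\dim U_{\le N}$.

\begin{definition}
A \emph{marking} is a finite set $\cC$ of layers of an $m$-layering, each of the form $Uv$ with $v\ne0$ homogeneous and $U_{>N}v=0$. Marked layers have dimension at most $D$. Put
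$$
S_\cC=\bigotimes_{C\in\cC}\Sym(C)=\bigoplus_\alpha S_\alpha,
$$
and give $\alpha=(\alpha_C)$ the probability $w(S_\alpha)/w(S_\cC)$. We call $C$ \emph{active} if $\alpha_C=1$.
\end{definition}

The $\alpha_C$ are independent. Since $w(\Sym(C))\le(1-\rho)^{-D}$, the layer $Uv$ is active with probability at least $(1-\rho)^D\rho^{\deg v}$. Our markings are made by modifying the degree filtration between some $\pi^{\ge b}$ and $\pi^{\ge b'}$, so markings in disjoint ranges of degrees can be combined.

\begin{prop}\label{active}
Let $B$ be an $r$-dimensional graded space of primitive elements of degree at most $N$, with $B\cap Z=0$. For all $b\ge m$ and $\eps>0$ there is a marking in degrees $\ge b$ with the following property. With probability at least $1-\eps$ there are distinct active layers $Uv_1,\dots,Uv_l$, with $l\le r$, such that no nonzero homogeneous element of $B$ kills $v_1\otimes\dots\otimes v_l$.
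\end{prop}

\begin{proof}
A homogeneous primitive element kills $v_1\otimes\dots\otimes v_l$ only if it kills every $v_i$. We use induction on $r$, the case $r=0$ being trivial.

Choose a homogeneous $x\neq0$ in $B$ and set $r_n=\dim[x,\pi^n]$. If $r_n>0$, choose $v$ of degree $n$ in $\pi^{\ge n}/\pi^{>n+N}$ with $xv\ne0$. Factoring out $Uv$ lowers the rank of $x$ in degree $n$ by at most $D$. Repeating this, we filter $\pi^{\ge n}/\pi^{>n+N}$ so that at least $r_n/D$ of the factors have the form $Uv$ with $\deg v=n$ and $xv\ne0$.

Since $x\notin Z$, the series $\sum r_n\rho^n$ diverges on some residue class modulo $N+1$. Taking enough $n\ge b$ in that class, we obtain a marking $\cC_0$ in which $x$ kills no generator, and in which some layer is active with probability at least $1-\eps/2$.

For each $Uv\in\cC_0$, apply the induction hypothesis to the annihilator of $v$ in $B$, with error $\eps/(2|\cC_0|)$. Use disjoint ranges of degrees lying above $\cC_0$. The union of all these markings has the required property.
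\end{proof}

As in \cite{DE}, let $\lin_n(M)$ be the dimension of the subspace of $\fm/\fm^2$ spanned by the entries of $\partial_n^M$. The action of $\pi^1=(\fm/\fm^2)^*$ on $E(M)$ is given by the linear part of the resolution. So the annihilator of this subspace consists of the $x\in\pi^1$ that kill $E(M)_{n-1}$.

\begin{thm}\label{linear}
If $M$ has maximal growth, then $\lin_n(M)\ge\dim_k\fm/\fm^2-\dim_kZ^1$ for almost all $n$.
\end{thm}

\begin{proof}
Let $B$ be a complement of $Z^1$ in $\pi^1$; we may assume that $r=\dim B>0$. Since $\kappa(M)>0$, one of the factors $V=W/W'$ in Proposition~\ref{filter} has $\delta(W)>\delta(W')$. Let $\mathcal N$ be the set of $n$ for which some nonzero $x\in B$ kills $V_n$. By Proposition~\ref{smooth}, ``almost all'' is unaffected by a shift of $n$. So it suffices to prove that $\nu=\|\sum_{n\in\mathcal N}\beta_nt^n\|$ is zero.

Take $m$ large and apply Proposition~\ref{active} with $N=1$ and $\eps=1/2$. For each successful $\alpha$ write $S_\alpha=T_\alpha\otimes T'_\alpha$, where $T_\alpha$ is the product of the chosen active layers. Let $v_\alpha\in T_\alpha$ be the product of their generators. It has the lowest degree in $T_\alpha$, and $\dim T_\alpha\le D^r$. Hence $S_0=\bigoplus v_\alpha\otimes T'_\alpha$ has weight at least $w(S_\cC)/2D^r$.

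Write the source of $\psi$ as $S_\cC\otimes Y$. Every nonzero $x\in B$ is injective on $S_0\otimes Y$, because
$$
x(v_\alpha\otimes y)=xv_\alpha\otimes y\pm v_\alpha\otimes xy
$$
and $xv_\alpha\neq0$. For $n\in\mathcal N$ some such $x$ kills $(\gr V)_n$, so $\dim(\ker\psi)_{n+1}\ge\dim(S_0\otimes Y)_n$. Propositions~\ref{smooth}, \ref{degenerate} and~\ref{density} now give
$$
\rho\,\nu\,\frac{\delta_m(W)-\delta_m(W')}{2D^r}\le\delta(W')-\delta_m(W').
$$
Letting $m\to\infty$ shows that $\nu=0$.
\end{proof}

\section{Asymptotic center and block decompositions}

Let $G$ be the minimal free resolution of $k$, and set $A_N=\sum_{j\le N}\beta_j\rho^j$. Then $A_N\to\infty$ and $A_N^{1/N}\to1$, so
\begin{equation}\label{folner}
\limsup_{N\to\infty}A_{N-i}/A_N=1\quad\text{for every }i\ge0.
\end{equation}
Theorem~\ref{intro-main} will follow from the next result.

\begin{thm}\label{main}
The following conditions are equivalent.
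\begin{enumerate}
\item $Z(R)=0$.
\item For every module $M$, with minimal free resolution $F$, and every $N\ge0$, there are chain maps
$$
\varphi^{(n)}:F\longrightarrow\bigoplus_{j=0}^NG[n-j]^{\oplus a_j(n)},\qquad a_j(n)\approx\frac{\rho^j}{A_N}\beta_n(M),
$$
such that $\varphi^{(n)}$ is surjective in degrees at most $n$.
\end{enumerate}
If they hold and $R$ has regular growth, then the uniform version of $(2)$ holds.
\end{thm}

\begin{remark}
The target of $\varphi^{(n)}$ has rank $\sum_ja_j(n)\beta_{j-i}$ in degree $n-i$. So when $P_M\approx\kappa(M)P$,
\begin{equation}\label{kernel}
\rank\ker\varphi^{(n)}_{n-i}\approx\rho^i\Bigl(1-\frac{A_{N-i}}{A_N}\Bigr)\beta_n(M).
\end{equation}
By \eqref{folner}, a suitable $N$ makes $\varphi^{(n)}$ nearly an isomorphism in any prescribed number of consecutive degrees.
\end{remark}

We translate $(2)$ into a property of $U$-modules. A finite family of homogeneous elements $v_i$ of degree at most $n$ in a $U$-module $V$ is \emph{$n$-free} if the map $\bigoplus U(-\deg v_i)\to V$ is injective in degrees at most $n$. We call $V$ \emph{asymptotically free} if for every $N$ there are $n$-free families, with degrees in $[n-N,n]$, whose numbers $a_j(n)$ of members of degree $n-j$ satisfy
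$$
a_j(n)\approx\rho^j\dim V_n/A_N.
$$
Elements of $E(M)_i$ are represented by chain maps $F\to G[i]$, and $E(M)_i$ is dual to $F_i\otimes k$. So by Nakayama's lemma, $(2)$ says that $E(M)$ is asymptotically free.

If $V$ has a filtration by submodules that is finite in each degree, then $n$-free families in the factors lift to an $n$-free family in $V$. In particular, extensions of asymptotically free modules are asymptotically free; so are their shifts.

The proof of Theorem~\ref{main} uses four propositions. The first is the main step.

\begin{prop}\label{tiles}
Suppose that $Z=0$. Let $m>N\ge1$ and $\eps>0$, and set $Q=U/U_{>N}$. There are a marking $\cC$ and filtrations of finitely many of the summands $S_\alpha$ of $S_\cC$, in which the factors isomorphic to shifts of $Q$ have total weight at least $(1-\eps)w(S_\cC)$.
\end{prop}

\begin{proof}
Call a nonzero homogeneous element of a $U$-module \emph{faithful} if no nonzero homogeneous primitive element of degree at most $N$ kills it. We claim that if $v_1,\dots,v_N$ are faithful, then $u\mapsto u(v_1\otimes\dots\otimes v_N)$ is injective on $U_{\le N}$.

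Let $\cO$ be the graded dual algebra of $U$. Write $\cO(v)\subseteq\cO$ for the space of functionals that vanish on the annihilator of $v$. Then $1\in\cO(v)$ and $\cO(v\otimes v')=\cO(v)\cO(v')$. The primitive elements are dual to $\cO_+/\cO_+^2$, so each $\cO(v_i)_+$ maps onto $\cO_+/\cO_+^2$ in degrees at most $N$. Hence, in those degrees and for $j\le N$, the product $\cO(v_1)\cdots\cO(v_N)$ contains elements of $\cO_+^j$ that span $\cO_+^j/\cO_+^{j+1}$. It therefore contains $\cO_{\le N}$, which proves the claim.

Let $B$ be the space of all primitive elements of degree at most $N$, and set $\theta=D^{-N\dim B}$. Choose $s$ with $(1-\theta)^s<\eps/2$. Apply Proposition~\ref{active} to $B$ in $sN$ disjoint ranges of degrees, with error $\eps/(3sN)$ each time, and let $\cC$ be the union of the markings. Group the ranges in sets of $N$ and use the claim. For a finite set of $\alpha$ of probability at least $1-\eps/2$, we get
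$$
S_\alpha=T_1\otimes\dots\otimes T_s\otimes T',
$$
where $\dim T_i\le1/\theta$, and $T_i$ contains a vector $z_i$ of lowest degree that is killed by no nonzero element of $U_{\le N}$.

Filter $T_i$ by $T_i\supseteq Uz_i\supseteq U_{>N}z_i\supseteq0$. The middle factor is a shift of $Q$, and has weight at least $\rho^{\deg z_i}\ge\theta w(T_i)$. In the resulting product filtration of $S_\alpha$, the factors that involve none of the middle factors have total weight at most $(1-\theta)^sw(S_\alpha)$. Every other factor has the form $Q\otimes Y$. Filtering $Y$ by degree breaks it into shifts of $Q$.
\end{proof}

\begin{prop}\label{free}
Suppose that $Z=0$. If $W'\subseteq W$ are left ideals with $h_W\approx\delta(W)P$ and $h_{W'}\approx\delta(W')P$, then $V=W/W'$ is asymptotically free. In particular, $U$ is asymptotically free. The uniform version also holds.
\end{prop}

\begin{proof}
The same argument applies to both norms. The case $N=0$ is trivial. Fix $m>N\ge1$ and $\eps>0$, and take $\cC$ from Proposition~\ref{tiles}. Let $Q(-d_i)$ be the factors it provides, and set $c(t)=\sum t^{d_i}$. Since $w(Q)=A_N$, the number $\lambda=c(\rho)A_N/w(S_\cC)$ lies in $[1-\eps,1]$.

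Write the source of $\psi$ as $S_\cC\otimes Y$. Then
$$
h_Y=\frac{h_{\overline W}-h_{\overline{W'}}}{h_{S_\cC}\,h_{\overline U}}\,P
$$
is a tame multiple of $P$. Filtering $Y$ by degree, we find in $S_\cC\otimes Y$ a filtration having $(ch_Y)_i$ factors $Q(-i)$ for each $i$. The generators of those with $n-N\le i\le n$ lift to an $n$-free family. By Proposition~\ref{smooth}, its number of members of degree $n-j$ is
$$
(ch_Y)_{n-j}\approx\lambda\,\frac{\rho^j}{A_N}\bigl(\delta_m(W)-\delta_m(W')\bigr)\beta_n.
$$
The construction can be made separately in each summand $S_\alpha\otimes(\overline W/\overline{W'})$, so $\psi$ sends each member into a single factor of $\gr V$.

The relations in degrees at most $n$ among the images form a space of dimension at most $\sum_{j=0}^N\dim(\ker\psi)_{n-j}$. Deleting a member that occurs in a relation lowers this dimension. After at most that many deletions we have an $n$-free family in $\gr V$, which lifts to $V$. By Proposition~\ref{degenerate}, the number of deletions, as a sequence in $n$, has norm at most $(N+1)(\delta(W')-\delta_m(W'))$.

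Taking $m$ large and $\eps$ small, we can therefore make the norms of all the sequences $a_j(n)-\rho^j\dim V_n/A_N$ arbitrarily small. For each $n$, choose a family that minimizes the largest absolute value of these $N+1$ errors. The norms are then zero.
\end{proof}

\begin{prop}\label{tor}
Suppose that $Z=0$, that $E(M)$ is asymptotically free, and that $P_M\approx\kappa(M)P$. For every complex $X$ with homology of finite length,
$$
\ell\bigl(\Tor_n^R(M,X)\bigr)\approx\kappa(M)\kappa(X)\beta_n.
$$
The uniform version also holds.
\end{prop}

\begin{proof}
Let the homology of $X$ lie in degrees $0,\dots,s$ and have total length $l$. Put $\eta_N=1-A_{N-s-2}/A_N$. Discard the terms of degree greater than $n$ in the source and target of $\varphi^{(n)}$, and let $F'$ be the kernel of the resulting surjection. It is a complex of free modules, so
$$
\ell\bigl(H_i(F'\otimes X)\bigr)\le\sum_q\ell(H_q(X))\rank F'_{i-q}.
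$$
By the long exact sequence, $\ell(\Tor_{n-1}(M,X))$ differs from $\sum_ja_j(n)\beta_{j-1}(X)$ by at most the sum of these bounds for $i=n-1$ and $i=n-2$. So \eqref{kernel} gives
$$
\Bigl\|\sum_n\ell\bigl(\Tor_{n-1}(M,X)\bigr)t^n-\kappa(M)b_NP\Bigr\|\le2l\kappa(M)\eta_N,
\qquad b_N=\sum_{j\le N}\frac{\rho^j\beta_{j-1}(X)}{A_N}.
$$
By Proposition~\ref{free} this applies to $M=k$, and shows that $|\rho\kappa(X)-b_N|\le2l\eta_N$. Since $\liminf\eta_N=0$, the assertion follows.
\end{proof}

The last proposition provides the converse.

\begin{prop}\label{defect}
If $Z\ne0$, then there are a homogeneous $x\in U$ and a module $M$ such that $r=\lim_{t\uparrow\rho}h_{xU}/P$ exists and
$$
\limsup_{t\uparrow\rho}h_{xE(M)}/P<r\,\kappa(M).
$$
\end{prop}

\begin{proof}
For $x\in U_d$ form a triangle $X\to k\xrightarrow{x}k[d]\to X[1]$, and set $V=E(X)$. For a high syzygy module $M$ of $X$, the module $E(M)$ is a shift of a truncation of $V$. So it suffices to prove the inequality for $V$.

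Suppose first that $Z$ contains an element $x\neq0$ of even degree $d$. Its PBW symbol is a polynomial in even variables of degree at most $d$. So $x$ is a nonzerodivisor, $r=\rho^d$, and $V=U/Ux$. Let $C$ be the centralizer of $x$ in $\pi^{>d}$. Comparing symbols gives $U(C)\cap Ux=0$, so $U(C)$ embeds in the kernel of $x$ on $V$. Since $\sum\dim(\pi^n/C^n)\rho^n$ converges, PBW shows that $h_{U(C)}/P$ has a positive limit at $\rho$. This gives the inequality.

Otherwise $Z\subseteq\pi$ is an ideal concentrated in odd degrees, and $H=U(Z)$ is an exterior algebra by \eqref{ideal}. We claim that $\dim Z<\infty$. The graded dual $U^\vee$ is free over each finitely generated exterior subalgebra on elements of $Z$, so $\Tor^H_{>0}(k,U^\vee)=0$. If $\dim Z=\infty$, then $H$ has zero socle, and $\Tor_0^H(k,U^\vee)=0$ as well. The Hochschild--Serre spectral sequence then gives $\Tor^U(k,U^\vee)=0$, that is, $\Ext_U(k,U)=0$. But $\Ext_U(k,U)\ne0$ for every local ring \cite[Theorem B]{FH}. This proves the claim.

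A nonzero $x\in Z$ of the largest degree $d$ is therefore central, and $x^2=0$. As $U$ is free over $k[x]/(x^2)$, we have $r=\rho^d/(1+\rho^d)$ and an exact sequence
$$
0\to U/Ux\to V\to(U/Ux)(1-2d)\to0.
$$
Since $x$ kills both ends, $\limsup h_{xV}/P\le\rho^{3d-1}/(1+\rho^d)$. This is less than
$$
r\kappa(X)=\frac{\rho^d(1+\rho^{2d-1})}{(1+\rho^d)^2},
$$
because $\rho^{3d-1}<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
$(1)\Rightarrow(2)$. Combine Propositions~\ref{density}, \ref{filter} and~\ref{free}.

For the uniform version, read $\approx$ in the uniform sense. We must check that $h_W\approx\delta(W)P$ for the left ideals in Proposition~\ref{filter}. Proposition~\ref{tor} with $M=k$ gives $P_X\approx\kappa(X)P$ when $X$ has homology of finite length. The same then holds for every complex $X$, because $P_X=P_{K\otimes X}/(1+t)^e$ with $e=\dim\fm/\fm^2$. If $f:X\to X'$ has cone $X''$, and $h$ is the Hilbert series of the image of $E(f)$, then the long exact sequence gives
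$$
(1+t)h=P_{X'}+tP_X-P_{X''}.
$$
Since $1/(1+t)$ is tame, $h\approx cP$ for a constant $c$, which must be $\lim_{t\uparrow\rho}h/P$. This is what was needed.

$(2)\Rightarrow(1)$. Suppose that $Z\neq0$, and take $x$, $M$ and $r$ from Proposition~\ref{defect}. Set $B_N=\sum_{j\le N}\dim(xU)_j\rho^j$. The $n$-free families give
$$
\dim(xE(M))_n\ge\sum_ja_j(n)\dim(xU)_j\approx\frac{B_N}{A_N}\beta_n(M).
$$
Summation by parts shows that $\limsup B_N/A_N\ge r$. Hence $\liminf h_{xE(M)}/P\ge r\kappa(M)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro-main}]
We may assume that $\eps<1$. Let $\eta=\eps/4$, choose $N$ with $1/A_N<\eta$ and $A_{N-1}/A_N>1-\eta$, and set $c_j=(1-\eta)\rho^j/A_N$.

The map $\varphi^{(n)}$ is split surjective in degrees $n$ and $n-1$. In bases adapted to the splittings, $\partial_n^M$ therefore has $\bigoplus_{j\ge1}(\partial_j^k)^{\oplus a_j(n)}$ as a submatrix. Since $M$ has maximal growth, for almost all $n$ we have $a_j(n)\ge c_j\beta_n(M)$ and $\beta_{n-1}(M)\le(\rho+\eta)\beta_n(M)$. Keep $\lfloor c_j\beta_n(M)\rfloor$ copies of $\partial_j^k$. Because
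$$
\sum_{j=1}^Nc_j\beta_j\ge1-2\eta,\qquad\sum_{j=1}^Nc_j\beta_{j-1}\ge\rho-2\eta,
$$
we have deleted at most $3\eta\beta_n(M)+O(1)$ rows and at most as many columns.

Under regular growth, the uniform version gives the same for all $n\gg0$. A rational $P$ implies regular growth by Proposition~\ref{smooth}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{intro-cor}]
$(1)$ The $r\times r$ minors of $(\partial_1^k)^{\oplus r}$ generate $\fm^r$.

$(2)$ Take $N=j$. The map $\varphi^{(n)}$ induces surjections
$$
\syz_n(M)\to\syz_j(k)^{a_j(n)}\to k^{a_j(n)}.
$$
Socle elements of the middle module lift to $\soc F_{n-1}$, which lies in $\syz_n(M)$ for $n\ge2$. So the composite splits, and we may take $c=\rho^j/2A_j$.

$(3)$ By Proposition~\ref{tor}, both terms are $\approx\kappa(M)\kappa(X)\beta_n$.
\end{proof}

\begin{example}
Theorem~\ref{intro-main} fails without the hypothesis on $Z$. Take $R=k[[a,b]]/(a,b^2)^2$ and $M=R/(a,b^2)$, as in \cite[Example 3.5]{DE}. Here $\beta_n(M)=\beta_n=2^n$, but all entries in the resolution of $M$ lie in $(a,b^2)$. By Theorem~\ref{linear}, $Z^1\ne0$.
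\end{example}

\section{Some computations of the asymptotic center}

\begin{prop}\label{criterion}
Let $\ff\subseteq\pi$ be an ideal such that $U(\ff)$ is a free associative algebra whose Hilbert series diverges at $\rho$. Then $Z\cap\ff=0$ and $[Z,\ff]=0$.
\end{prop}

\begin{proof}
Let $x\in\ff$ be nonzero and homogeneous. If a nonzero $y\in\ff^n$ commutes with $x$, then their lexicographically leading words commute, and this determines the leading word of $y$. So $\dim[x,\ff^n]\ge\dim\ff^n-1$. By PBW the series $\sum\dim\ff^n\rho^n$ diverges, so $x\notin Z$. Finally, $[Z,\ff]\subseteq Z\cap\ff$.
\end{proof}

The ring $R$ is \emph{generalized Golod} if $U(\pi^{>s})$ is free for some $s$, and then $P$ is rational \cite{A2}. This class contains the Golod rings, the rings of codepth at most $3$ and the Gorenstein rings of codepth $4$ \cite{AKM}, and the compressed Artinian Gorenstein rings of socle degree other than $3$ \cite{RS}.

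\begin{thm}\label{golod}
If $R$ is generalized Golod, then $Z(R)=0$ if and only if $U$ has no nonzero central primitive element.
\end{thm}

\begin{proof}
Central primitive elements lie in $Z$. Conversely, $Z\cap\pi$ is finite-dimensional by Proposition~\ref{criterion}. If it is nonzero, its elements of top degree are central. If it is zero, then all of $Z$ is central by \eqref{ideal}.
\end{proof}

\begin{example}
Let $k$ be algebraically closed, and let $R$ be a graded Gorenstein algebra with Hilbert series $1+et+t^2$, where $e\ge3$. It is Koszul and compressed. Choose generators with $x_1^2=0\ne x_1x_2$. Then $U$ is generated by $y_1,\dots,y_e$ subject to one relation with leading word $y_1y_2$, so the words avoiding $y_1y_2$ form a basis. A homogeneous element that commutes with $y_3$ up to sign is a scalar multiple of a power of $y_3$, and no positive power of $y_3$ commutes with $y_1$ up to sign. So $Z(R)=0$. The matrices $\partial_n^k$ are thus almost block diagonal, although every $\syz_n(k)$ is indecomposable.
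\end{example}

\begin{thm}
Let $\Gamma$ be a finite connected graph with at least two vertices, and set
$$
R_\Gamma=k[x_v\mid v\in\Gamma]\big/\bigl((x_v^2\mid v\in\Gamma)+(x_ux_v\mid uv\text{ an edge})\bigr).
$$
Then $Z(R_\Gamma)=0$, and $R_\Gamma$ has regular growth.
\end{thm}

\begin{proof}
These rings are Koszul for all graphs \cite{F}. So $U=U_\Gamma$ is generated by the elements $y_v$ dual to the $x_v$, and $P=1/q_\Gamma$ with $q_\Gamma(t)=h_{R_\Gamma}(-t)$.

Fix $v$. Let $\Gamma'=\Gamma-v$, and obtain $\Gamma''$ from $\Gamma'$ by deleting the neighbors of $v$. Then $R_\Gamma=R_{\Gamma'}\oplus x_vR_{\Gamma''}$, so $q_\Gamma=q_{\Gamma'}-tq_{\Gamma''}$. Let $\ff_v$ be the kernel of $\pi(R_\Gamma)\to\pi(R_{\Gamma'})$. The Koszul resolution computes
$$
\Tor_i^{U(\ff_v)}(k,k)=\Tor_i^{U}(k,U_{\Gamma'})=\Tor_i^{U_{\Gamma'}}(k,U_{\Gamma'})\oplus\Tor_{i-1}^{U_{\Gamma''}}(k,U_{\Gamma'}).
$$
This vanishes for $i\ge2$, since $U_{\Gamma'}$ is free over $U_{\Gamma''}$. Hence $U(\ff_v)$ is a free algebra.

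For an induced subgraph $\Delta$, the algebra $U_\Delta$ is a quotient of $U$, so $q_\Delta(\rho)\ge0$. Take $\Delta$ minimal with $q_\Delta(\rho)=0$. If $\Delta\ne\Gamma$, adjoin a vertex adjacent to it; the recursion above then gives a negative value at $\rho$, which is impossible. So $q_{\Gamma'}(\rho)>0$, and $h_{U(\ff_v)}=q_{\Gamma'}/q_\Gamma$ diverges at $\rho$.

By Proposition~\ref{criterion}, $Z$ commutes with every $y_v$, so it is the space of central primitive elements. This space is multigraded. A nonzero multihomogeneous element of it involves some $y_v$, and therefore lies in $U(\ff_v)$. That free algebra has at least two generators, since $\rho<1$, so it has no nonzero central elements of positive degree. Thus $Z=0$, and Proposition~\ref{smooth} gives regular growth.
\end{proof}

The global dimension of $U_\Gamma$ is the independence number of $\Gamma$, and $R_\Gamma$ has Burch index $0$ unless some vertex is adjacent to all the others. We now return to the rings considered by Dao and Eisenbud.

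\begin{thm}
If $R$ is Artinian of Burch index at least $2$, then $Z(R)=0$, the ring $R$ has regular growth, and every non-free module has maximal growth.
\end{thm}

\begin{proof}
The last assertion holds because $k$ is a summand of $\syz_7(M)$ \cite[Theorem 3.1]{DE}. For the others we make the proof of that theorem quantitative. Let $\sigma(M)$ be the number of summands $k$ of $M$; it is the dimension of the image of $\soc M$ in $M/\fm M$.

Take a minimal regular presentation $R=\widetilde R/I$, and let $\fn$ be the maximal ideal of $\widetilde R$. Choose an ideal $L\subset R$ of colength $2$ containing the image of $\fn I:(I:\fn)$. The containment is strict, so $k$ is a summand of $\syz_2(R/L)$ by \cite[Proposition 3.4]{DE}. Hence $\sigma(\Tor_3(M,R/L))\ge\beta_1(M)$. Let $r_i$ be the rank of $\partial_i^M$ with its entries read in $\fm/L\cong k$. The module $T=\Tor_3(M,R/L)$ has length $2\beta_3(M)-r_3-r_4$, and $\ell(\fm T)\ge\beta_3(M)-r_3-r_4$. Therefore
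$$
\beta_1(M)\le\sigma(T)=\ell(T)-2\ell(\fm T)\le r_3+r_4.
$$

Lifting $\partial_i^M$ to $\widetilde R$ gives an $R$-linear map $\syz_{i+1}(M)\to(I/\fn I)\otimes F_{i-1}$. Its rank on the socle $\soc F_i$ is at most $\sigma(\syz_{i+1}M)$. Let $s_1,\dots,s_\tau$ lift a basis of $\soc R$. The multiplication maps $s_l:\fn/\fn^2\to I/\fn I$ have common kernel $(\fn I:(I:\fn))/\fn^2$. So the functional $\fn/\fn^2\to\fm/L$ is a sum of $\tau$ functionals, each factoring through one of them. It follows that $r_i\le\tau\,\sigma(\syz_{i+1}M)$, and thus
\begin{equation}\label{burch}
\beta_1(M)\le\tau\bigl(\sigma(\syz_4M)+\sigma(\syz_5M)\bigr).
\end{equation}

Set $M_0=M$ and $\syz_1(M_i)=k^{f_{i+1}}\oplus M_{i+1}$ with $\sigma(M_{i+1})=0$. Put $g_i=\beta_0(M_i)$. Then $P_M=g+fP$, and the summands $k$ generate a free submodule of $E(M)$ with Hilbert series $fP$. Applying \eqref{burch} to $M_{i-1}$ gives $g_i\le C(f_i+\dots+f_{i+4})$ for $i\ge1$, with $C$ depending only on $R$. The coefficientwise bound $P_{M_i}\le\ell(M_i)P$ gives
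$$
\sum_{j>i}f_j\rho^j\le\ell(R)\,g_i\rho^i.
$$
Together these inequalities show that the tails of $f(\rho)$ decay geometrically. So $f$ and $g$ are tame.

For every homogeneous $x\in U$ we now have $h_{xE(M)}\ge fh_{xU}$, and $f(\rho)=\kappa(M)$. Proposition~\ref{defect} forces $Z=0$. Taking $M=k$ gives $P=g/(1-f)$, so $R$ has regular growth by Proposition~\ref{smooth}.
\end{proof}

\begin{example}[Tensor products]
Let $A$ and $B$ be Artinian local $k$-algebras with residue field $k$, and let $R=A\otimes_kB$, so that $\pi(R)=\pi(A)\times\pi(B)$. If the Poincar\'e series of $B$ has strictly larger radius of convergence than that of $A$, then $\pi(B)\subseteq Z(R)$. If the radii agree, then $Z(R)=Z(A)\oplus Z(B)$.

For instance, $Z(R)=0$ when $A=B=k[x,y]/(x,y)^2$. The resolution of the $R$-module $k\otimes B$ involves only the variables of $A$, so the assumption of maximal growth in Theorem~\ref{intro-main} cannot be dropped.
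\end{example}

\end{document}
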